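\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}
\newtheorem*{thm}{Theorem 0}

\title[Thresholds of canonical models and extension of forms]
{Log canonical thresholds of canonical models and an optimal extension
theorem for pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

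\begin{document}

\begin{abstract}
We show that the global log canonical threshold of an $n$-dimensional
canonical model is at least $c_n$ divided by its volume. As an application,
pluricanonical forms of every degree $m\geq 2$ extend from a general fiber
$F$ of an $n$-fold $X$ fibered over a curve as soon as
$\vol(X)>C_n\vol(F)^2$. There is a corresponding statement over a base of any
dimension. The fibers need not lie in a fixed bounded family, and the
exponents of the volume are optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to produce pluricanonical forms on a variety of general type is
to extend them from a subvariety. By this method Hacon--McKernan \cite{HM},
Takayama \cite{Tak} and Tsuji \cite{Tsu} found a number $r_n$ such that
$|mK_X|$ is birational for all $m\geq r_n$ and all smooth projective
$n$-folds $X$ of general type. The least such $r_n$ is the $n$-th canonical
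stability index. It grows at least doubly exponentially with $n$ \cite{ETW}.

When the volume is large, $m\geq r_{n-1}$ is enough. This is due to Bombieri
for surfaces, to Todorov \cite{Tod} for $3$-folds, to Chen and Jiang
\cite{CJ} for $4$-folds, and to Chen and Liu \cite{CL} in general (see also
\cite{Lac,Wang}). The last two results rest on the following theorem.

\begin{thm}
Fix $n$ and $v>0$. There are constants $C(n,v)$ and $c(n,v)>0$ with the
following property. Let $f\colon X\to T$ be a fibration of a smooth
projective $n$-fold of general type whose general fiber $F$ has
$\vol(F)\leq v$. Assume one of the following:
\begin{itemize}
\item[(1)] $T$ is a curve and $\vol(X)>C(n,v)$ (Chen--Jiang \cite{CJ});
\item[(2)] $F$ is a component of the non-klt locus of an effective divisor
$\Delta\sim_\bQ\delta K_X$ with $\delta<c(n,v)$ (Chen--Liu \cite{CL},
answering \cite[Question 6.6]{CJ}).
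\end{itemize}
Then, for every $m\geq2$, any $m$-canonical forms on two general fibers
extend simultaneously to $X$.
\end{thm}

These constants come from the boundedness of the fibers, through Noetherian
induction in \cite{CJ} and a theorem of Birkar \cite{Bir1} in \cite{CL}.
Neither argument says how they depend on $v$, and \cite{CJ} points to
$C(n,v)$ as the obstacle to effectivity. The next example shows what one can
hope for.

\begin{exam}\label{ex}
Let $g\geq2$ and $k=2g+1$. The surface
$$S=\{z^2=y^k+x_0^{2k}+x_1^{2k}\}\subset\bP(1,1,2,k)$$
is smooth. With $H=\OO_S(1)$ one has $H^2=1$ and $K_S=(2g-3)H$. Blowing up
the base point of the pencil $|H|$ gives a fibration $S'\to\bP^1$ whose
general fiber $C$ has genus $g$. The exceptional curve is a section and is
fixed in every $|mK_{S'}|$, whereas $|mK_C|$ is free. So the restriction to
$C$ is not surjective for any $m\geq1$, although
$\vol(S')=(\vol(C)-1)^2$.
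\end{exam}

We prove that the quadratic behavior in this example is the worst possible,
in all dimensions. For a variety $F$ of general type with canonical model
$F_0$, put
$$\alpha(F)=\inf\{\lct(F_0,D)\mid D\geq0,\ D\sim_\bQ K_{F_0}\}.$$
Everything depends on the following estimate.

\begin{theo}\label{alpha}
For each $n\geq1$ there is a constant $c_n>0$ such that every smooth
projective $n$-fold $F$ of general type satisfies
$$\min\{1,\alpha(F)\}\ \geq\ \frac{c_n}{\vol(F)}.$$
\end{theo}

When $F_0$ is smooth, this follows from effective very ampleness and
Viehweg's bound for very ample divisors \cite[Chapter 5]{Vie}. In general no
multiple of $K_{F_0}$ depending only on $n$ is even Cartier, and I know of no
earlier bound of this form.

\begin{theo}\label{ext}
Let $f\colon X\to T$ be a fibration with $X$ of general type. Let
$k\geq 1$ be an integer and let $\delta,\alpha>0$. Assume that every general
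fiber $F$ satisfies $\alpha(F)\geq\alpha$ and is an irreducible component of
$\Nklt(X,\Delta_F)$ for some effective $\Delta_F\sim_\bQ\delta_FK_X$ with
$\delta_F\leq\delta$. If
$$k\delta<\min\{1,\alpha/2\},$$
then, for $k$ general fibers $F_1,\dots,F_k$ and all $m\geq2$, the
restriction map
\begin{equation}\label{res}
H^0(X,mK_X)\longrightarrow\bigoplus_{i=1}^kH^0(F_i,mK_{F_i})
\end{equation}
is surjective. In particular, it suffices that $k\delta<c_d/(2\vol(F))$,
where $d=\dim F$.
\end{theo}

Over a curve the hypothesis can be read off from the volumes.

\begin{theo}\label{curve}
Let $f\colon X\to T$ be a fibration of an $n$-fold of general type over a
curve, with general fiber $F$. If
$$\vol(X)>\frac{2nk}{c_{n-1}}\,\vol(F)^2,$$
then \eqref{res} is surjective for $k$ general fibers and all $m\geq2$.
\end{theo}

On a minimal surface, the Hodge index theorem bounds $K^2$ by $(2g-3)^2$ in
the presence of a genus $g$ pencil with a base point. Here is the counterpart
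in any dimension.

\begin{coro}\label{pencil}
In the setting of Theorem \ref{curve}, let $X_0$ be the canonical model of
$X$. If the induced map $X_0\dashrightarrow T$ is not a morphism, then
$\vol(X)\leq (4n/c_{n-1})\vol(F)^2$.
\end{coro}

\begin{rema}
The exponents of $\vol(F)$ in all four statements are optimal, for all
dimensions of the fiber and the base (Section 5). One may take
\begin{equation}\label{cn}
c_n=\frac{w_{n-1}}{2(nr_n+4)^{n+1}},
\end{equation}
where $w_{n-1}$ is the constant of Hacon--McKernan--Xu recalled in Theorem
\ref{HMX}. Thus we determine the dependence of Theorem 0 on the volume, but
not its dependence on the dimension. In particular, we do not solve the
central problem of finding the growth rate of $r_n$.
\end{rema}

Section 2 collects the results that we quote. Section 3 proves Theorem
\ref{alpha}, by bounding the multiplicities of a pluricanonical divisor on
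the log canonical model of its complement. Section 4 proves Theorem
\ref{ext}, Theorem \ref{curve} and Corollary \ref{pencil}, without using
Theorem 0. Section 5 deals with optimality, and Section 6 lists some open
problems.

\section{Preliminaries and Notation}

\subsection{Notation}
We work over $\mathbb C$ and follow the terminology of \cite{KM}.
\begin{itemize}
\item[$\circ$] A \emph{fibration} is a surjective morphism $X\to T$ of smooth
projective varieties with connected fibers and $0<\dim T<\dim X$.
\item[$\circ$] For a prime divisor $E$ over $V$, we write $a(E,V,B)$ for the
\emph{log} discrepancy, and $a(E,V)$ when $B=0$. If $V$ is a canonical model,
then $a(E,V)\geq1$ for every $E$.
\item[$\circ$] For a $\bQ$-Cartier divisor $D$ on $V$, $\ord_ED$ is the
coefficient of $E$ in the pullback of $D$.
\end{itemize}
By the definition of $\alpha(F)$, we have
$\ord_ED\leq a(E,F_0)/\alpha(F)$ for every $E$ over $F_0$ and every effective
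$D\sim_\bQ K_{F_0}$.

\subsection{Volumes of log canonical pairs}
We use the following special case of \cite[Theorem 1.3]{HMX}.

\begin{theo}\label{HMX}
For each $d\geq0$ there is a rational number $w_d\in(0,1]$ with the following
property. If $(S,B)$ is a projective lc pair of dimension $d$, the
coefficients of $B$ lie in $\{1-1/j\mid j\geq1\}\cup\{1\}$, and $K_S+B$ is
ample, then $(K_S+B)^d\geq w_d$.
\end{theo}

Such pairs arise by adjunction. If $(Z,\Sigma)$ is lc with $\Sigma$ reduced,
and $S^\nu$ is the normalization of a component of $\Sigma$, then
$(K_Z+\Sigma)|_{S^\nu}=K_{S^\nu}+B$, where $(S^\nu,B)$ is lc with
coefficients in the above set \cite[Chapter 4]{Kol2}.

\subsection{The negativity lemma}
Let $q\colon W\to Z$ be a projective birational morphism of normal varieties,
and let $\Xi$ be a $\bQ$-Cartier divisor on $W$. If $-\Xi$ is $q$-nef and
$q_*\Xi\geq0$, then $\Xi\geq0$ \cite[Lemma 3.39]{KM}.

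\subsection{Exceptional centers}
Let $X$ be smooth and projective, and let $\Delta\geq0$ be a $\bQ$-divisor.

\begin{defi}
A subvariety $F\subset X$ is an \emph{exceptional center} of $(X,\Delta)$ if
the pair is lc at the generic point of $F$, exactly one lc place has center
containing $F$, and that center equals $F$.
\end{defi}

The next lemma is the usual tie breaking; see \cite[Section 8.7]{Kol1} or
\cite[Section 2]{CL}.

\begin{lemm}\label{tie}
Assume that $K_X\sim_\bQ A+E_0$ with $A$ ample and $E_0\geq0$. Let
$\Delta\sim_\bQ\delta K_X$ be effective, and let $F\not\subset\Supp E_0$ be
an irreducible component of $\Nklt(X,\Delta)$. Then, for every rational
$\delta'>\delta$, there is an effective $\Delta'\sim_\bQ\delta'K_X$ having
$F$ as an exceptional center.
\end{lemm}

\subsection{Subadjunction}\label{sub}
Let $F$ be a smooth exceptional center of $(X,\Delta)$. Take a log resolution
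$\mu\colon X'\to X$ on which its lc place is a divisor $S$, and write
$$K_{X'}+S+B=\mu^*(K_X+\Delta),\qquad B_S=B|_S,\qquad g=\mu|_S\colon S\to F.$$
The components of $B_S$ that dominate $F$ have coefficients less than $1$. If
a prime divisor $P\subset S$ does not dominate $F$, then $\ord_P$ restricts
on $\mathbb C(F)$ to $e\ord_Q$, for an integer $e\geq1$ and a prime divisor
$Q$ over $F$.

\begin{theo}[Kawamata \cite{Kaw}, Ambro \cite{Amb1,Amb2}; see also
{\cite[Section 8.6]{Kol1}} and {\cite[Section 2]{CL}}]\label{subadj}
On every sufficiently high smooth birational model $\rho\colon F'\to F$ there
are $\bQ$-divisors $B'$ (the discriminant) and $M'$ (the moduli part) such
that:
\begin{itemize}
\item[(1)] $K_{F'}+B'+M'\sim_\bQ\rho^*\big((K_X+\Delta)|_F\big)$;
\item[(2)] $M'$ is nef and $\rho_*B'\geq0$;
\item[(3)] for $P$, $Q$, $e$ as above with $Q\subset F'$, one has
$a(P,S,B_S)\geq e(1-\ord_QB')$.
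\end{itemize}
\end{theo}

Property (3) is immediate from the definition of the discriminant.

\section{Log canonical thresholds and the volume}

In this section $V$ is an $n$-dimensional canonical model. We fix a canonical
Weil divisor $K$ on $V$ and put $v=K^n$ and $a(E)=a(E,V)$. On a resolution
$\pi\colon Y\to V$ we choose $K_Y$ with $\pi_*K_Y=K$.

We first replace a $\bQ$-divisor by an integral divisor of bounded degree.

\begin{prop}\label{integral}
Put $m_0=nr_n+3$. Let $D\sim_\bQ K$ be effective, and let $E$ be a prime
divisor over $V$. Then there is a member $G\in|m_0K|$ with
$$\ord_EG>\ord_ED-a(E).$$
\end{prop}

\begin{proof}
Choose a log resolution $\pi\colon Y\to V$ of $\Supp K\cup\Supp D$ that
carries $E$ and resolves $|r_nK|$. Thus $\pi^*(r_nK)=H+N$, where $H$ is a big
and free Cartier divisor and $N\geq0$. The $\bQ$-divisor $M=\pi^*(2K-D)$ is
nef and big. By Kawamata--Viehweg vanishing,
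$$h^0(Y,K_Y+\lceil M\rceil+jH)$$
is a polynomial of degree $n$ in $j\geq0$. So it is non-zero for some
$j\in\{0,\dots,n\}$, and hence for $j=n$. Take a rational function $h$ with
$\dv_Y(h)+K_Y+\lceil M\rceil+nH\geq0$, and put $G=m_0K+\dv_V(h)$. Then
\begin{align*}
\pi^*G&=\dv_Y(h)+3\pi^*K+nH+nN\\
&\geq\pi^*D-(K_Y-\pi^*K)-(\lceil M\rceil-M).
\end{align*}
Therefore $\ord_{E'}G>\ord_{E'}D-a(E')$ for every prime divisor $E'$ on $Y$.
If $E'$ is not exceptional, the right side is at least $-1$. So the integral
divisor $G$ is effective.
\end{proof}

The next proposition is the main step. Using the negativity lemma to transfer
a threshold from another model to one with nef canonical class is a known
device; see for instance \cite{Bir2}. We apply it to a model on which Theorem
\ref{HMX} bounds every multiplicity linearly in $v$.

\begin{prop}\label{key}
Let $m\geq1$ and $G\in|mK|$, and put
$$\lambda=\frac{m(m+1)^n\,v}{w_{n-1}}.$$
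Then $\ord_EG\leq\lambda\,a(E)$ for every prime divisor $E$ over $V$.
\end{prop}

\begin{proof}
Let $\pi\colon Y\to V$ be a log resolution of $(V,G)$ that carries $E$. Let
$\Sigma$ be the reduced sum of the exceptional divisors and the components of
the strict transform of $G$. Put
$$\Gamma=\sum_{S\subset\Sigma}a(S)\,S,\qquad\Theta=\Gamma+\frac1m\pi^*G.$$
Then $K_Y+\Sigma=\pi^*K+\Gamma\sim_\bQ\Theta$ and $\Supp\Theta=\Sigma$. We
have to show that $\pi^*G\leq\lambda\Gamma$.
\medskip

{\bf Step 1}. \emph{The log canonical model of $(Y,\Sigma)$.}
For a small rational $\epsilon>0$, the pair $(Y,\Sigma-\epsilon\Theta)$ is
klt, and
$$K_Y+\Sigma-\epsilon\Theta\sim_\bQ(1-\epsilon)(K_Y+\Sigma)$$
is big. By \cite{BCHM} this klt pair has a log canonical model
$\phi\colon Y\dashrightarrow Z$. Put $\Sigma_Z=\phi_*\Sigma$, and take a
common resolution $p\colon W\to Y$, $q\colon W\to Z$. By the displayed
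proportionality, $L=K_Z+\Sigma_Z$ is $\bQ$-Cartier and ample, and
$$p^*(K_Y+\Sigma)=q^*L+R$$
with $R$ effective and $q$-exceptional. In particular $(Z,\Sigma_Z)$ is lc.
Pushing forward embeds $H^0(Y,l(K_Y+\Sigma))$ in $H^0(V,l(K+G))$ for all
$l\geq1$. Hence
$$L^n=\vol(K_Y+\Sigma)\leq(m+1)^nv.$$

{\bf Step 2}. \emph{Components that survive on $Z$.}
Let $S$ be a component of $\Sigma_Z$. Adjunction and Theorem \ref{HMX} give
$L^{n-1}\cdot S\geq w_{n-1}$. Since $L\sim_\bQ\phi_*\Theta$ and
$\phi_*\Theta\geq\frac1m(\ord_SG)S$, we get
$$\frac{w_{n-1}}m\ord_SG\leq L^{n-1}\cdot\phi_*\Theta=L^n\leq(m+1)^nv.$$
So $\ord_SG\leq\lambda\leq\lambda\,a(S)$, where the last inequality holds
because $V$ is canonical. In other words,
$\phi_*(\lambda\Gamma-\pi^*G)\geq0$.
\medskip

{\bf Step 3}. \emph{The other components.}
Put $\Xi=p^*(\lambda\Gamma-\pi^*G)-\lambda R$. Then
$$\Xi\sim_\bQ\lambda\,q^*L-(\lambda+m)\,p^*\pi^*K.$$
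Since $K$ is nef, $-\Xi$ is $q$-nef. As $\phi$ extracts no divisor, Step 2
gives $q_*\Xi=\phi_*(\lambda\Gamma-\pi^*G)\geq0$. The negativity lemma yields
$\Xi\geq0$. Pushing forward to $Y$, we obtain
$\lambda\Gamma-\pi^*G\geq\lambda p_*R\geq0$.
\end{proof}

\subsection*{Proof of Theorem \ref{alpha}}
Take $V=F_0$, and let $\lambda$ be the number in Proposition \ref{key} for
$m=m_0$. Since $|r_nK|$ is birational, $r_n^nv\geq1$, and so $\lambda\geq1$.
Given $D$ and $E$, choose $G$ by Proposition \ref{integral}. Then
$$\ord_ED<\ord_EG+a(E)\leq(\lambda+1)\,a(E)\leq2\lambda\,a(E).$$
Hence $\min\{1,\alpha(F)\}\geq1/(2\lambda)\geq c_n/v$, with $c_n$ as in
\eqref{cn}. \qed

\section{Proof of Theorem \ref{ext} and Theorem \ref{curve}}

The idea that a threshold of the fiber controls positivity on the total space
goes back to Viehweg \cite{Vie}. It appears in \cite{CJ}, in the study of
pencils in \cite{CCJ}, and, together with subadjunction, in \cite{CL}. We
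combine it with Siu's induction \cite{Siu}, keeping track of the rounding so
that the Cartier index of the canonical model does not enter the result.

\subsection{Setting}\label{setting}
Let $f\colon X\to T$ be a fibration with $X$ of general type. Resolve the map
from the generic fiber to its canonical model, and spread out. This gives a
birational morphism $\nu\colon\hat X\to X$ from a smooth projective variety,
such that a general fiber $F$ of $\hat X\to T$ has a morphism
$\pi\colon F\to F_0$ to its canonical model and
$$Z=K_F-\pi^*K_{F_0}\geq0$$
has simple normal crossing support. An effective $\Delta\sim_\bQ\delta K_X$
gives the effective divisor
$\nu^*\Delta+\delta K_{\hat X/X}\sim_\bQ\delta K_{\hat X}$, which agrees with
$\Delta$ at the generic point of a general fiber. So we may replace $X$ by
$\hat X$.

Fix an ample divisor $H_0$ and write $K_X\sim_\bQ\epsilon_0H_0+E_0$, with
$\epsilon_0>0$ and $E_0\geq0$. Until the end of Subsection \ref{induction}, we
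fix a general fiber $F\not\subset\Supp E_0$ and an effective divisor
$\Delta\sim_\bQ\gamma K_X$ having $F$ as an exceptional center. We assume that
\begin{equation}\label{gamma}
\gamma<1\qquad\text{and}\qquad\kappa:=\frac{\gamma}{\alpha(F)}<\frac12.
\end{equation}
For a prime divisor $Q$ over $F$, put
\begin{align*}
a(Q)&=a(Q,F_0)=a(Q,F)+\ord_QZ,\\
b(Q)&=a(Q,F)-\gamma\ord_QZ-\kappa\,a(Q).
\end{align*}
Note that $K_X|_F\sim K_F$.

\subsection{A criterion for extending one section}

\begin{lemm}\label{one}
Let $L$ be a divisor on $X$ with $L\sim_\bQ K_X+\Delta+D+A$, where $A$ is an
ample $\bQ$-divisor, $D\geq0$ and $F\not\subset\Supp D$. Suppose that a
non-zero section $s\in H^0(F,L|_F)$ satisfies
\begin{equation}\label{cond}
\ord_Qs+b(Q)>\ord_Q(D|_F)\qquad\text{for every $Q$ over $F$.}
\end{equation}
Then $s$ extends to a section of $L$ that vanishes on
$\Nklt(X,\Delta)\setminus F$.
\end{lemm}

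\begin{proof}
Use the notation of Subsection \ref{sub}, with $\mu$ a log resolution of
$\Delta+D$. We first show that
\begin{equation}\label{disc}
1-\ord_QB'\geq b(Q)
\end{equation}
for every prime divisor $Q$ on a model $F'$ as in Theorem \ref{subadj}. Put
$N=B'+K_{F'}-\rho^*K_F$. Then $N\sim_\bQ\gamma\rho^*K_F-M'$ and
$\rho_*N\geq0$, so $N\geq0$ by the negativity lemma. For rational $\eta>0$,
the divisor $M'+\eta\rho^*K_F$ is big. Hence $N$ is bounded above by an
effective divisor that is $\bQ$-linearly equivalent to
$(\gamma+\eta)\rho^*K_F$. Every such divisor has the form
$(\gamma+\eta)\rho^*(Z+\pi^*D_0)$ with $0\leq D_0\sim_\bQ K_{F_0}$. Letting
$\eta\to0$ gives
$$\ord_QN\leq\gamma\ord_QZ+\kappa\,a(Q).$$
Since $1-\ord_QB'=a(Q,F)-\ord_QN$, this proves \eqref{disc}.

Put $R=\lfloor B+\mu^*D\rfloor$. Then
$$\mu^*L-R-S\sim_\bQ K_{X'}+\{B+\mu^*D\}+\mu^*A.$$
By Kawamata--Viehweg vanishing, the map
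$$H^0(X',\mu^*L-R)\longrightarrow H^0\big(S,(\mu^*L-R)|_S\big)$$
is surjective. We claim that $\dv(g^*s)\geq R|_S$. By simple normal
crossings, this says that
$$\ord_P(g^*s)+a(P,S,B_S)>\ord_P\big(g^*(D|_F)\big)$$
for every prime divisor $P\subset S$. If $P$ dominates $F$, both orders
vanish and $a(P,S,B_S)>0$. Otherwise the inequality follows from Theorem
\ref{subadj}(3), \eqref{disc} and \eqref{cond}.

So $g^*s$ lifts to a section of $\mu^*L-R$. The negative part of $R$ is
$\mu$-exceptional, hence the lift descends to a section of $L$ extending $s$.
Over $X\setminus F$ this section lies in the multiplier ideal of $\Delta$,
because $R\geq\lfloor B\rfloor$.
\end{proof}

\subsection{The induction}\label{induction}
Put $L_j=jK_F-\lceil jZ\rceil$. Choose $j_0\geq 1$ such that $j_0K_{F_0}$ is
Cartier and free. Then $L_{j+j_0}=L_j+\pi^*(j_0K_{F_0})$. So there is a large
multiple $H$ of $H_0$ such that
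\begin{itemize}
\item[(i)] $L_j+H|_F$ is free for all $j\geq1$;
\item[(ii)] $H^0(X,K_X+H)\to H^0(F,K_F+H|_F)$ is surjective.
\end{itemize}

\begin{prop}\label{twisted}
For every $j\geq1$, each section of $jK_F+H|_F$ whose divisor is at least
$\lceil jZ\rceil$ extends to a section of $jK_X+H$.
\end{prop}

\begin{proof}
The case $j=1$ follows from (ii). Assume the statement for $j$, and choose an
integer $l\geq1$ with $\kappa+1/l<1/2$. Let $C_1,\dots,C_l$ be general members
of $|L_j+H|_F|$. Their sum is a reduced simple normal crossing divisor, so
$$\ord_Q\sum_iC_i\leq a(Q,F)\leq a(Q)$$
for every $Q$. By induction there are divisors $D_i\in|jK_X+H|$ with
$D_i|_F=\lceil jZ\rceil+C_i$. Put
$$D=\Big(1-\frac\gamma j\Big)\frac1l\sum_iD_i,\qquad A=\frac\gamma jH.$$
Then $(j+1)K_X+H\sim_\bQ K_X+\Delta+D+A$. Since
$\frac\gamma j\lceil jZ\rceil\geq\gamma Z$, we have
$$\ord_Q(D|_F)\leq\ord_Q\lceil jZ\rceil-\gamma\ord_QZ+\frac{a(Q)}l.$$

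Let $s$ be a non-zero section of $(j+1)K_F+H|_F$ with divisor at least
$\lceil(j+1)Z\rceil$. Using
$\lceil(j+1)Z\rceil-\lceil jZ\rceil\geq\lfloor Z\rfloor$, we obtain
$$\ord_Qs+b(Q)-\ord_Q(D|_F)\geq
a(Q,F)+\ord_Q\lfloor Z\rfloor-\Big(\kappa+\frac1l\Big)a(Q).$$
The pair $(F,\{Z\})$ is klt, so $\ord_Q\{Z\}\leq a(Q,F)$. Therefore
\begin{equation}\label{half}
a(Q,F)+\ord_Q\lfloor Z\rfloor\geq\tfrac12a(Q).
\end{equation}
Thus \eqref{cond} holds, and Lemma \ref{one} extends $s$.
\end{proof}

\begin{prop}\label{untwisted}
For every $m\geq2$, each $s\in H^0(F,mK_F)$ extends to a section of $mK_X$
that vanishes on $\Nklt(X,\Delta)\setminus F$.
\end{prop}

\begin{proof}
We may assume $s\neq0$. Write $K_X\sim_\bQ\epsilon H+E_0$ with $\epsilon>0$,
and let $j$ be a large multiple of $j_0$. By Proposition \ref{twisted} there
is a divisor $D_j\in|jK_X+H|$ with $D_j|_F=jZ+C$, where $C$ is smooth. Put
$$\theta=\frac{m-1-\gamma}{j+2/\epsilon}>0,\qquad
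D=\theta D_j+\frac{2\theta}\epsilon E_0,\qquad A=\theta H.$$
Then $mK_X\sim_\bQ K_X+\Delta+D+A$. Choose $\beta>0$, independent of $j$,
such that $(F,\beta^{-1}E_0|_F)$ is lc. For every $Q$ we have
$$\ord_Q(D|_F)\leq(m-1-\gamma)\ord_QZ
+\theta\Big(1+\frac{2\beta}\epsilon\Big)a(Q).$$
On the other hand $\ord_Qs\geq m\ord_QZ$. Hence
$$\ord_Qs+b(Q)-\ord_Q(D|_F)\geq
\Big(1-\kappa-\theta\Big(1+\frac{2\beta}\epsilon\Big)\Big)a(Q).$$
Since $\theta\to0$ as $j\to\infty$, the right side is positive for all $Q$
once $j$ is large. Lemma \ref{one} applies.
\end{proof}

\subsection{Proof of Theorem \ref{ext}}
We may assume that $X$ is as in Subsection \ref{setting}. Choose general
fibers $F_1,\dots,F_k$ one after another, so that $F_i$ is contained neither
in $\Supp E_0$ nor in $\Supp\Delta_{F_j}$ for any $j<i$.

Fix $i$. Apply Lemma \ref{tie} to $\Delta_{F_i}$, with $\delta'$ close to
$\delta_{F_i}$, and add $\sum_{j<i}\Delta_{F_j}$. The result is an effective
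divisor $\Delta\sim_\bQ\gamma K_X$ satisfying \eqref{gamma}. It has $F_i$ as
an exceptional center, and its non-klt locus contains $F_1,\dots,F_{i-1}$. By
Proposition \ref{untwisted}, every $m$-canonical form on $F_i$, with
$m\geq 2$, has an extension that vanishes on $F_1,\dots,F_{i-1}$. As this
holds for each $i$, the map \eqref{res} is surjective for all $m\geq2$.

The tuples obtained in this way are Zariski dense in $T^k$. For fixed $m$,
surjectivity is an open condition on tuples of general fibers. Only finitely
many $m$ need to be considered. Indeed, by \cite{BCHM} the canonical rings of
the general fibers are generated in degrees at most some $m_1$. A monomial in
the generators of degree at least $m_1+3$ is a product of two monomials of
degree at least $2$. So surjectivity for $2\leq m\leq m_1+2$ implies
surjectivity for all $m\geq2$. Hence the conclusion holds on a dense open
subset of $T^k$.

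The last assertion follows from Theorem \ref{alpha}, with
$\alpha=c_d/\vol(F)\leq1$. \qed

\subsection{Proof of Theorem \ref{curve}}
Put $v=\vol(F)$, and choose a rational number $\tau$ with
$$\frac{2kv}{c_{n-1}}<\tau<\frac{\vol(X)}{nv}.$$
Let $F$ be a general fiber. As in \cite{CJ}, for large and divisible $l$,
$$h^0(X,lK_X-l\tau F)\geq h^0(X,lK_X)-l\tau\,h^0(F,lK_F)>0.$$
So some effective $D\sim_\bQ K_X$ contains $F$ with coefficient
$\tau'\geq\tau$. Then $F$ is a component of $\Nklt(X,D/\tau')$, and Theorem
\ref{ext} applies with $\delta=1/\tau$. \qed

\subsection{Proof of Corollary \ref{pencil}}
We may assume that there is a morphism $\varphi\colon X\to X_0$. Suppose that
$\vol(X)>(4n/c_{n-1})\vol(F)^2$, so that Theorem \ref{curve} applies with
$k=2$. If $X_0\dashrightarrow T$ is not a morphism, then some fiber
$\varphi^{-1}(y)$ dominates $T$. Thus $y\in\varphi(F_1)\cap\varphi(F_2)$ for
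two general fibers $F_1$ and $F_2$.

Choose $m\geq2$ such that $mK_{X_0}$ is Cartier and free, and a section $s$
of it with $s(y)\neq0$. By Theorem \ref{curve}, there is a section $s'$ that
agrees with $s$ on $\varphi(F_1)$ and vanishes on $\varphi(F_2)$. Evaluating
at $y$ gives a contradiction. \qed

\section{Optimality of the exponents}

Keep the notation of Example \ref{ex}, and let $E\subset S'$ be the
exceptional curve, so that
$$K_{S'}\sim(2g-3)C+(2g-2)E.$$
Fix $d\geq1$ and a smooth projective $(d-1)$-fold $M$ with ample canonical
class (a point if $d=1$). Put $u=K_M^{d-1}$ and $F=C\times M$. Then
$\vol(F)=d(2g-2)u$. We let $g$ tend to infinity.

\subsection{Theorem \ref{alpha}}
The curve $C$ is hyperelliptic, so $K_C\sim(2g-2)p$ for a Weierstrass point
$p$. Hence
$$\alpha(F)\leq\frac1{2g-2}=\frac{du}{\vol(F)}.$$

\subsection{Theorem \ref{curve} and Corollary \ref{pencil}}
The fibration $X=S'\times M\to\bP^1$ has general fiber $F$, and
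$$\vol(X)=\binom{d+1}2(2g-3)^2u.$$
So $\vol(X)/\vol(F)^2$ has a positive limit. Every pluricanonical form on $X$
vanishes along $E\times M$. Hence the restriction to $F$ fails to be
surjective for every $m\geq 1$ with $H^0(M,mK_M)\neq0$. Moreover, the map from
the canonical model $S\times M$ to $\bP^1$ is not a morphism.

\subsection{Theorem \ref{ext}}
The last example satisfies the non-klt hypothesis with $\delta=1/(2g-3)$,
which has order $1/\vol(F)$.

For a base of dimension $t\geq2$, let $B\subset\bP^t$ be a smooth
hypersurface with hyperplane class $A$, of degree so large that
$K_B-(2g-3)(t-1)A$ is ample. Consider
$$X=S'\times M\times B\longrightarrow T=\bP^1\times B.$$
At a general point $(x,y)\in T$, take the ideal
$\mathfrak a=\mathfrak m_x\OO_T+\mathfrak m_y^{t-1}\OO_T$. It is generated by
sections of $\OO_{\bP^1}(1)\boxtimes\OO_B((t-1)A)$. Let $\Delta_T$ be $2/l$
times the sum of the divisors of $l\gg0$ general sections lying in
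$\mathfrak a$. Then $(T,\Delta_T)$ is klt outside $(x,y)$. It is not klt at
$(x,y)$, because the monomial valuation with weights $(t-1,1,\dots,1)$ has log
discrepancy $2(t-1)$ on $T$ and takes the same value on $\Delta_T$.

Put $\delta=2/(2g-3)$. The class $\delta K_X-f^*\Delta_T$ contains an
effective $\bQ$-divisor whose support does not contain the fiber over
$(x,y)$. So the non-klt hypothesis holds with this $\delta$, which again has
order $1/\vol(F)$. As before, the restriction to $F$ is not surjective.

\section{Open problems and further discussion}

The factor $1/2$ in Theorem \ref{ext} comes only from \eqref{half}. If
$K_{F_0}$ is Cartier, then $Z$ is integral and the left side of \eqref{half}
equals $a(Q)$. So $k\delta<\min\{1,\alpha\}$ suffices in that case. For curves
of genus $g$ and $k=1$ this gives extension for $\delta<1/(2g-2)$, while
Example \ref{ex} fails at $\delta=1/(2g-3)$.

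\begin{qu}
Does Theorem \ref{ext} always hold with $\alpha$ in place of $\alpha/2$?
\end{qu}

Below the quadratic threshold, one may still ask how many forms fail to
extend.

\begin{qu}
Let $X$ be an $n$-fold of general type fibered over a curve, and let
$m\geq2$. Is the dimension of the cokernel of $H^0(X,mK_X)\to H^0(F,mK_F)$ at
most $C_nm^{n-1}\vol(F)^2/\vol(X)$, with $C_n$ depending only on $n$?
\end{qu}

Theorem \ref{ext} shows that the constant in \cite[Question 6.6]{CJ} may be
taken to be $c_d/(5v)$ for $d$-dimensional fibers of volume at most $v$. By
\eqref{cn}, it involves only $v$, $d$, $r_d$ and $w_{d-1}$. The behavior of
$r_n$ itself is not addressed by our arguments.

\begin{qu}[cf.\ \cite{Lac,CL,ETW}]
Is the sequence $r_n$ strictly increasing? Does $(\log\log r_n)/n$ converge,
and to what limit?
\end{qu}

\end{document}
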